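\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\parskip 3pt

\title{Lie subalgebras of curves and boundaries of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homomorphism defined on the fundamental group of a closed oriented surface induces a linear map on the Goldman Lie algebra. When the surface lies in the boundary of an oriented $3$-manifold and the homomorphism is induced by inclusion, the kernel of this map is a Lie subalgebra. We prove a converse, for arbitrary homomorphisms to torsion-free hyperbolic groups: the kernel is a Lie subalgebra exactly when the homomorphism satisfies the conclusions of the loop theorem and of the characteristic submanifold theorem. Thus the bracket finds the compressing curves, the $I$-bundles and the annuli, although no $3$-manifold is given. We deduce a converse to the fact that $3$-manifolds define coisotropic subvarieties of character varieties.
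\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected oriented surface of genus at least two, with fundamental group $\pi$, and let $\cG(S)$ be the free abelian group on the free homotopy classes of loops in $S$. Goldman \cite{Gol} made $\cG(S)$ into a Lie algebra by setting
\begin{equation}\label{bracket}
[\alpha,\beta]=\sum_{p\in\alpha\cap\beta}\epsilon(p)\,|\alpha_p\beta_p|
\end{equation}
for transverse loops $\alpha$ and $\beta$. Here $\epsilon(p)$ is the sign of the crossing, $\alpha_p\beta_p$ is the product of the two loops based at $p$, and the bars denote a free homotopy class or a conjugacy class. Turaev \cite{Tur91} added a compatible cobracket.

Part of the interest of these operations comes from dimension three. Stallings \cite{Sta} and Jaco \cite{Jac} reduced the Poincar\'e conjecture to the existence of simple curves in the kernels of certain homomorphisms of $\pi$, and this led to a search for algebraic ways of recognizing simple curves. Goldman proved that a simple curve commutes only with the curves that can be made disjoint from it, and Chas \cite{Cha10} showed that such brackets have no cancellation. Chas and Krongold \cite{CK} and Chas and Gadgil \cite{CG} recovered self-intersection numbers from brackets of powers. Alonso, Paternain, Peraza and Reisenberger \cite{APPR} proved the conjecture of Chas \cite{Cha04} that a primitive class $X$ on a surface with boundary is simple when $[X,X^{-1}]=0$. Gadgil \cite{Gad} showed that the bracket recognizes homeomorphisms among homotopy equivalences. For recent work on the cobracket see \cite{CKa}.

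These results test one or two given curves, or a given homotopy equivalence. In dimension three the curves are not given: one starts from a homomorphism and has to find them. We shall show that the bracket can do this as well.

Let $\phi:\pi\to G$ be a homomorphism, with image $H$. It induces a linear map $\phi_*$ from $\cG(S)$ to the free abelian group on the conjugacy classes of $G$. We write
\[\cK_\phi=\ker\phi_* .\]
So $\cK_\phi$ is spanned by the differences of loops that become conjugate in $G$. If $S$ is a boundary component of an oriented $3$-manifold and $\phi$ is induced by inclusion, then $\cK_\phi$ is a Lie subalgebra. This is a known general position argument, in the spirit of \cite{CS}, which we recall in Proposition \ref{threemanifold}. In the same situation, the loop theorem and the characteristic submanifold theorem of Jaco--Shalen and Johannson \cite{JS,Joh} describe the loops that die and the loops that become homotopic. The following definition records their conclusions, in the form they take when the manifold is compact and its group is hyperbolic.

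\begin{definition}\label{type}
We say that $\phi$ is of \emph{boundary type} if it satisfies (L) and (A) below.
\begin{itemize}
\item[(L)] The kernel of $\phi$ is normally generated by a finite collection $\mu$ of disjoint simple closed curves.
\end{itemize}
Given (L), let $S'$ be the surface obtained by cutting $S$ along $\mu$, capping off with disks and discarding the spheres. Then $H$ is the free product of a free group and the fundamental groups of the components of $S'$.
\begin{itemize}
\item[(A)] There are a compact subsurface $W\subset S'$, whose components are $\pi_1$-injective and have negative Euler characteristic, an orientation reversing involution $\tau$ of $W$ without fixed points, and a finite collection $B$ of disjoint essential simple closed curves in $S'-W$, such that:
\begin{itemize}
\item[(A1)] every loop $\alpha$ in $W$ is conjugate in $G$ to $\tau\alpha$;
\item[(A2)] two elements of $H$ that are conjugate in $G$ but not in $H$ are represented either by such a pair $\alpha,\tau\alpha$, or by powers of curves of $B$.
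\end{itemize}
\end{itemize}
Any of $\mu$, $S'$, $W$ and $B$ may be empty.
\end{definition}

In a $3$-manifold the curves of $\mu$ bound disks, $W$ is the horizontal boundary of an $I$-bundle, $\tau$ exchanges the ends of its fibers, and the curves of $B$ are joined by annuli. Our main result obtains all of this from the bracket.

\begin{theorem}\label{main}
Let $G$ be a torsion-free hyperbolic group and let $\phi:\pi\to G$ be any homomorphism. Then $\cK_\phi$ is a Lie subalgebra of $\cG(S)$ if and only if $\phi$ is of boundary type.
\end{theorem}

We assume no duality on $G$, and $H$ need not be quasiconvex. In particular the intersections of conjugates of $H$ are not known beforehand to be finitely generated. The half of the theorem that concerns the kernel does not need hyperbolicity:

\begin{theorem}\label{loop}
Let $\phi$ be a surjection from $\pi$ onto a group in which every non-trivial conjugacy class is infinite. Then $\cK_\phi$ is a Lie subalgebra if and only if $\ker\phi$ is normally generated by powers of disjoint simple closed curves.
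\end{theorem}

Theorem \ref{loop} rests on Maskit's planarity theorem \cite{Mas}. The relation between planarity and the equivariant intersection pairing goes back to Papakyriakopoulos \cite{Pap} and Turaev \cite{Tur78}; what we add is that the vanishing of this pairing can be read from the bracket of free loops. For condition (A) we describe the terms of a bracket by translates of infinite lifts, and compare the signs of conjugate terms, as is done in \cite{APPR}. Conjugacy is now taken in $G$, so cancellations do occur, and we build $W$ and $\tau$ out of them. The use of high powers to control cancellation comes from \cite{CK,CG}. Algebraic loop and annulus theorems were known under the hypothesis of three-dimensional Poincar\'e duality \cite{Tho,SS}.

Theorem \ref{main} does not restrict the way in which powers of the curves of $B$ are identified. Call $\phi$ \emph{balanced} if the following holds: whenever $a,b\in H$ are non-trivial and are not proper powers in $H$, and $a^k$ is conjugate to $b^l$ in $G$ with $k,l>0$, we have $k=l$. This is the case, for instance, when $H$ is closed under taking roots in $G$.

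\begin{corollary}\label{realization}
Let $\phi$ be a balanced homomorphism from $\pi$ to a torsion-free hyperbolic group $G$. Then $\cK_\phi$ is a Lie subalgebra if and only if $S$ is a boundary component of a compact oriented $3$-manifold $M$ such that two loops of $S$ are freely homotopic in $M$ exactly when they are conjugate in $G$.
\end{corollary}

\begin{proof}
If $M$ exists we apply Proposition \ref{threemanifold}. Conversely, take $\mu,W,\tau,B$ as given by Theorem \ref{main}. In $G$ roots are unique and no non-trivial element is conjugate to its inverse. Since $\phi$ is balanced, we can orient the curves of $B$ and divide them into classes so that, for $k,l\neq0$, the loops $b^k$ and $c^l$ are conjugate in $G$ exactly when $k=l$ and $b,c$ are in the same class.

Attach $2$-handles to $S\times[0,1]$ along $\mu\times\{1\}$ and fill the resulting spheres with balls. We get a $3$-manifold with fundamental group $H$ and boundary $S\sqcup S'$. Glue to it, along $W$, the mapping cylinder of $W\to W/\tau$. For each class of curves of $B$ glue a solid torus, identifying disjoint longitudinal annuli with annular neighborhoods of the curves, so that the orientations of the cores agree. The result $M$ can be taken oriented, because $\tau$ reverses orientation and each annulus can be attached with either transverse direction.

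The group $\pi_1(M)$ is the fundamental group of a graph of groups. Hence conjugacy between elements of $H$ is generated by conjugacy in the vertex groups and by the identifications along the edge groups. That is, it is generated by conjugacy in $H$, by $\alpha\sim\tau\alpha$, and by $b^k\sim c^k$ for $b,c$ in the same class. By (A) this is conjugacy in $G$.
\end{proof}

Let $X_n$ be the variety of $GL_n(\C)$-characters of $\pi$, with Goldman's Poisson bracket. A subvariety is \emph{coisotropic} if its ideal is closed under this bracket. The standard examples come from $3$-manifolds bounded by $S$, and we obtain a result in the opposite direction. It applies to every torsion-free hyperbolic group that acts geometrically on a CAT(0) cube complex, since these groups are conjugacy separable \cite{Ago,MZ}.

\begin{corollary}\label{coisotropic}
Let $G$ be a conjugacy separable torsion-free hyperbolic group, let $\phi:\pi\to G$ be a homomorphism, and let $Y_n\subset X_n$ be the Zariski closure of the set of characters pulled back from $G$. If $Y_n$ is coisotropic for every $n$, then $\phi$ is of boundary type.
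\end{corollary}

\begin{proof}
Each $X\in\cG(S)$ has a trace function $t_X$ on $X_n$, and $\{t_X,t_Y\}=t_{[X,Y]}$ by \cite{Gol}. If $X,Y\in\cK_\phi$ then $t_X$ and $t_Y$ vanish on $Y_n$, and so $t_{[X,Y]}$ does too. Thus every finite-dimensional character of $G$ vanishes on $\phi_*[X,Y]$. The finitely many classes occurring in $\phi_*[X,Y]$ remain distinct in some finite quotient, where characters span the class functions. Therefore $\phi_*[X,Y]=0$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Our conclusions describe how $G$ identifies the loops of $S$. They do not say that $G$ is a $3$-manifold group. Also, some hypothesis on $G$ is needed. For the abelianization of $\pi$ the kernel $\cK_\phi$ is an ideal \cite{Gol}, and (L) fails. For an injective example, let $G$ be the multiple HNN extension of $\pi$ that conjugates any two non-trivial homologous elements. Then $\cK_\phi$ consists of the elements of the previous ideal that do not involve the trivial loop. This is a subalgebra, because the trivial loop never occurs in a bracket, and (A) fails.
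\end{remark}

\section{Preliminaries}

\subsection{Boundaries of three-manifolds}

\begin{proposition}\label{threemanifold}
Let $S$ be a boundary component of a connected oriented $3$-manifold $M$, and let $\phi:\pi\to\pi_1(M)$ be induced by inclusion. Then $\cK_\phi$ is a Lie subalgebra.
\end{proposition}

\begin{proof}
Let $F,F':S^1\times[0,1]\to M$ be homotopies from $\alpha_0$ to $\alpha_1$ and from $\beta_0$ to $\beta_1$, where the four loops lie in $S$. We may assume that each $\alpha_i$ is transverse to each $\beta_j$, that the homotopies meet $\partial M$ transversally and only along these loops, and that $F$ is transverse to $F'$. Then $\{(u,v):F(u)=F'(v)\}$ is a compact oriented $1$-manifold. Up to an overall sign, its oriented boundary is the set of crossings that occur in $[\alpha_1-\alpha_0,\beta_1-\beta_0]$, with their signs. A point $(u,v)$ determines a loop in $M$, the product of the level loop of $F$ based at $u$ and the level loop of $F'$ based at $v$. This loop varies continuously, so the two ends of each arc give terms that cancel under $\phi_*$.
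\end{proof}

\subsection{High powers in hyperbolic groups}

Let $G$ be a torsion-free hyperbolic group. We call $y\in G$ \emph{primitive} if it is non-trivial and not a proper power in $G$. We shall use the following standard facts (see \cite[III.$\Gamma$.3]{BH}). Every non-trivial element is a positive power of a unique primitive element $y$, and its centralizer is $\langle y\rangle$. The subgroup $\langle y\rangle$ is quasi-isometrically embedded and malnormal.

The next lemma is a conjugacy version of the big powers argument of Baumslag \cite{Bau}.

\begin{lemma}\label{powers}
Let $y\in G$ be primitive and let $u,v\notin\langle y\rangle$. For all large $n$:
\begin{enumerate}
\item if $uy^n$ and $vy^n$ are conjugate, then $v=zuz^{-1}$ for some $z\in\langle y\rangle$;
\item $uy^n$ is primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Cayley graph, and words representing $u$, $v$ and $y$. First we note that the number of points of a coset of $\langle y\rangle$ that lie within distance $R$ of a different coset is at most the cardinality of a ball of radius $R$. Indeed, if $g\notin\langle y\rangle$, $y^i=gy^jw$ and $y^{i'}=gy^{j'}w$, then $y^{i-i'}=gy^{j-j'}g^{-1}$, and $i=i'$ by malnormality.

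It follows that the path labelled $\cdots yy\,u\,yy\cdots$ consists of two quasi-geodesic rays with distinct endpoints, so it is a quasi-geodesic. Let $L_n$ be the bi-infinite path through the powers of $uy^n$ with label $\cdots uy^nuy^n\cdots$. Each of its subpaths of length at most $n$ is a translate of a subpath of that quasi-geodesic. By the local-to-global principle, $L_n$ is a quasi-geodesic for large $n$, with constants independent of $n$. The same holds for the path $L_n'$ defined by $vy^n$. The latter consists of segments labelled $y^n$, which follow the cosets $(vy^n)^j\langle y\rangle$, joined by pieces of bounded length.

Suppose that $g\,uy^ng^{-1}=vy^n$. Then $gL_n$ and $L_n'$ have the same endpoints, so their Hausdorff distance is bounded independently of $n$ and $g$. The $n$ points $gy^{-i}$, $0\le i<n$, lie on $gL_n$. They are therefore uniformly close to a subpath of $L_n'$ of length $O(n)$, which follows a bounded number of cosets. For large $n$, the first paragraph forces one of these cosets to be $g\langle y\rangle$. So $g=(vy^n)^jz$ with $z\in\langle y\rangle$. Then $z$ conjugates $uy^n$ to $vy^n$, and hence $u$ to $v$. This proves (1).

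If $v=u$ then $z$ commutes with $u$, so $z=1$. Thus $uy^n$ generates its centralizer, which proves (2).
\end{proof}

\section{Planar coverings}

\subsection{Brackets with an element of the kernel}

For the moment $G$ is an arbitrary group. Let $p$ be the basepoint, let $N=\ker\phi$, and let $\hat S\to S$ be the corresponding regular covering. Fix a lift $\hat p$ of $p$. We identify $H$ with the deck group, so that the lift of $x\in\pi$ starting at $\hat p$ ends at $\phi(x)\hat p$. For $n\in N$ this lift is a closed loop $\hat n$. Note that $|nx|-|x|\in\cK_\phi$ for all $x\in\pi$.

Let $Y$ be the class of a loop $y$, based at a point $q$ and in general position with respect to $n$. Choose a lift $\hat y$, running from $\hat q$ to $b\hat q$ with $b\in H$. We define
\begin{equation}\label{D}
D_n(Y)=\sum_{g\in H}\langle\hat n,g\hat y\rangle\,gbg^{-1}\ \in\Z H,
\end{equation}
where $\langle\ ,\ \rangle$ is the algebraic intersection number in $\hat S$. The sum is finite.

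\begin{lemma}\label{formula1}
For every $x\in\pi$ we have
\[\phi_*\big[\,|nx|-|x|,\,Y\big]=|D_n(Y)\,\phi(x)|.\]
In particular $D_n(Y)$ does not depend on the choices, and $D_n$ extends linearly to $\cG(S)$. If $\cK_\phi$ is a Lie subalgebra, then $D_n(\cK_\phi)=0$ for every $n\in N$.
\end{lemma}

\begin{proof}
A crossing of $x$ with $y$ gives one term of $[\,|nx|,Y]$ and one of $[\,|x|,Y]$, and these have the same image because $\phi(n)=1$. A crossing of $n$ with $y$ lifts to a crossing $z$ of $\hat n$ with $g\hat y$, for a unique $g\in H$. The corresponding loop product lifts as follows. It runs along $\hat n$ to $z$, then along one period of the infinite lift of $y$ to $gbg^{-1}z$, then along a translate of the rest of $\hat n$ to $gbg^{-1}\hat p$, and finally along a lift of $x$. So its image in $G$ is $gbg^{-1}\phi(x)$, and this gives the formula.

The trivial conjugacy class of $G$ has only one element. Hence its coefficient in $|D_n(Y)\phi(x)|$ is the coefficient of $\phi(x)^{-1}$ in $D_n(Y)$. As $x$ is arbitrary, the other assertions follow.
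\end{proof}

Let $m$ be a loop at $q$ that lifts to a closed loop $\hat m$ at $\hat q$. Then $|my|-|y|\in\cK_\phi$, and \eqref{D} gives
\begin{equation}\label{DD}
D_n(|my|-|y|)=\sum_{g\in H}\langle\hat n,g\hat m\rangle\,gbg^{-1}.
\end{equation}
Here $b$ can be any element of $H$.

\subsection{Proof of Theorem \ref{loop}}

We use Maskit's theorem \cite{Mas}: if a regular covering of $S$ is a planar surface, then its defining subgroup is normally generated by powers of finitely many disjoint simple closed curves.

\begin{proposition}\label{planar}
Suppose that every non-trivial conjugacy class of $H$ is infinite and that $\cK_\phi$ is a Lie subalgebra. Then $N$ is normally generated by powers of disjoint simple closed curves.
\end{proposition}

\begin{proof}
Represent two arbitrary classes of $H_1(\hat S)$ by loops $\hat n$ and $\hat m$ as above. Let $E$ be the finite set of elements $g\neq1$ with $\langle\hat n,g\hat m\rangle\neq0$. Their centralizers have infinite index in $H$, so they do not cover $H$, by Neumann's lemma \cite{Neu}. Choose $b\in H$ commuting with no element of $E$. The coefficient of $b$ in \eqref{DD} is then $\langle\hat n,\hat m\rangle$, and it is zero by Lemma \ref{formula1}. So the intersection form of $\hat S$ vanishes. This means that $\hat S$ is planar, and Maskit's theorem applies.
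\end{proof}

This is one direction of Theorem \ref{loop}. Conversely, suppose that $N$ is normally generated by powers of disjoint simple closed curves. Then $H_1(\hat S)$ is generated by the components of the preimage of these curves, so its intersection form vanishes, and \eqref{DD} is always zero. When $\phi$ is surjective, $\cK_\phi$ is spanned by the elements $|nx|-|x|$. By Lemma \ref{formula1} it is a Lie subalgebra. \qed

\subsection{Passing to the compressed surface}

From now on $G$ is torsion-free and hyperbolic.

\begin{lemma}\label{reduction}
If $\cK_\phi$ is a Lie subalgebra then {\rm(L)} holds. Moreover, if $a,a'\in H$ are conjugate in $G$ but not in $H$, then both are represented by loops in $S'$.
\end{lemma}

\begin{proof}
The sum of the coefficients in \eqref{DD} is the intersection number of $n$ and $m$ in $S$. So the image of $N$ in $H_1(S;\Q)$ is isotropic, and its codimension is at least the genus. In particular $H$ is not cyclic. Being torsion-free, it is not virtually cyclic either. Since centralizers are cyclic, the non-trivial conjugacy classes of $H$ are infinite, and Proposition \ref{planar} applies. The simple curves it provides lie in $N$, because $H$ is torsion-free. This gives (L).

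The curves of $\mu$ lift to simple closed curves in the planar surface $\hat S$, and each lift separates. So their dual graph is a tree $T$. The group $H$ acts on $T$ without inversions, and the vertex stabilizers are the conjugates of the images of the fundamental groups of the components of $S-\mu$. We must show that $a$ fixes a vertex.

Let $Y,Y'$ be classes of loops in $S$ representing $a,a'$. Then $D_n(Y)=D_n(Y')$ for all $n\in N$, by Lemma \ref{formula1}. The two sides are supported on different conjugacy classes of $H$, so $D_n(Y)=0$.

Suppose that $a$ fixes no vertex. Write its centralizer in $H$ as $\langle r\rangle$, with $a=r^k$ and $k\geq1$. Then $r$ translates along a line of $T$. Let $\nu\subset\hat S$ be the curve dual to an edge of this line. Choose $n$ so that $\hat n$ runs along a path to $\nu$, once around $\nu$, and back along the same path. Choose $\hat y$ in \eqref{D} so that $b=a$. Let $v$ be the vertex containing $\hat q$, and let $\chi$ be the indicator function of one side of the chosen edge. The coefficient of $a$ in $D_n(Y)$ is
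\[\sum_{j\in\Z}\langle\nu,r^j\hat y\rangle=\pm\sum_{j\in\Z}\big(\chi(r^{j+k}v)-\chi(r^jv)\big)=\pm k.\]
This is a contradiction. The same argument applies to $a'$.
\end{proof}

Assume (L). Every loop in $S'$ can be pushed off the capping disks, and then it is a loop in $S-\mu$. Its class in $G$ does not depend on how this is done, so $\phi_*$ is also defined on the Goldman Lie algebra $\cG(S')$. Formula \eqref{bracket} gives the following.

\begin{remark}\label{same}
For two loops in $S-\mu$, the bracket computed in $S$ and the bracket computed in $S'$ have the same image under $\phi_*$. Hence, if $\cK_\phi$ is a Lie subalgebra of $\cG(S)$, the kernel $\cK'$ of $\phi_*$ on $\cG(S')$ is a Lie subalgebra of $\cG(S')$.
\end{remark}

\section{Sheets and the terms of the bracket}

In this section, and in the next one up to \S\ref{end}, we assume that $\cK_\phi$ is a Lie subalgebra. Thus (L) holds and $\cK'$ is a Lie subalgebra.

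\subsection{Sheets and axes}

The fundamental group of each component of $S'$ injects into $G$. So no component is a torus, and we fix a hyperbolic metric on $S'$. The injections define a regular covering of $S'$ with group $G$, in general disconnected. We call its components \emph{sheets}. Each sheet $\Pi$ is an oriented hyperbolic plane, and its stabilizer $G_\Pi$ acts on it as a cocompact Fuchsian group.

A non-trivial $x\in G_\Pi$ has an oriented axis in $\Pi$, and it defines a class of loops $x_\Pi$ in $S'$ with $\phi_*(x_\Pi)=|x|$. In this way the non-trivial free homotopy classes of $S'$ correspond bijectively to the $G$-orbits of such pairs $(x,\Pi)$.

For a primitive element $x$, let $\cP(x)$ be the set of sheets stabilized by some positive power of $x$. By the axis of $x$ in such a sheet we mean the axis of that power. The group $\langle x\rangle$ acts on $\cP(x)$ with finite orbits. If $O$ is an orbit and $m$ is a positive multiple of its cardinality $\#O$, the class $(x^m)_\Pi$ is the same for all $\Pi\in O$, and we denote it by $x^m_O$. It is the $(m/\#O)$-th iterate of a primitive closed geodesic. Different orbits give different classes, since the centralizer of $x^m$ is $\langle x\rangle$.

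\begin{definition}
A primitive element $x$ is \emph{multiple} if $\cP(x)$ contains at least two orbits. A \emph{weight} for $x$ is a finitely supported $\langle x\rangle$-invariant function $f:\cP(x)\to\Q$ whose values add up to zero. We extend it by zero to all sheets.
\end{definition}

If $x$ is multiple, then for every $\Pi\in\cP(x)$ there is a weight with $f(\Pi)\neq0$.

For primitive $x$ and $y$, we let $\epsilon_\Pi(x,y)=\pm1$ be the sign of the crossing of their axes in $\Pi$, when $\Pi\in\cP(x)\cap\cP(y)$ and the axes cross transversally. In all other cases $\epsilon_\Pi(x,y)=0$. In particular it is zero if $x$ and $y$ commute.

\subsection{Cancellation between sheets}

\begin{lemma}\label{formula2}
Let $x,y$ be primitive, let $O\subset\cP(x)$ and $O'\subset\cP(y)$ be orbits, and let $m,n$ be positive multiples of $\#O$ and $\#O'$. Then
\[\phi_*[x^m_O,y^n_{O'}]=\frac{mn}{\#O\,\#O'}\sum_{g}\ \sum_{\Pi\in gO\cap O'}\epsilon_\Pi(gxg^{-1},y)\,|gx^mg^{-1}y^n|,\]
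where $g$ runs over representatives of $\langle y\rangle\backslash G/\langle x\rangle$. Only finitely many terms are non-zero.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ be the underlying oriented primitive geodesics. Each transversal crossing of a strand of $c$ with a strand of $c'$ contributes $mn/(\#O\,\#O')$ equal terms to the bracket. This remains true when $c$ and $c'$ have the same image, as one sees by replacing $c'$ with a parallel copy. There are finitely many such crossings, and they correspond to the $G$-orbits of pairs formed by a lift of $c$ and a lift of $c'$ that cross.

A lift of $c$ is the axis of $gxg^{-1}$ in a sheet of $gO$, for a unique coset $g\langle x\rangle$, and similarly for $c'$. After a translation, the second line of a pair is the axis of $y$ in a sheet $\Pi\in O'$. The remaining freedom is the action of $\langle y\rangle$, which is free on the conjugates of $x$ that do not commute with $y$. So the crossings correspond to the non-zero terms of the double sum. The loop product at such a crossing is $(gx^mg^{-1}y^n)_\Pi$.
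\end{proof}

The following identity is the only way in which we shall use that $\cK'$ is a subalgebra.

\begin{proposition}\label{identity}
Let $x,y$ be primitive, with weights $f,f'$. Then
\[\sum_\Pi f(\Pi)\,f'(\Pi)\,\epsilon_\Pi(x,y)=0 .\]
\end{proposition}

\begin{proof}
Let $m$ and $n$ be positive common multiples of the cardinalities of the orbits in the supports of $f$ and $f'$. The elements
\[X=\sum_O \#O\,f(O)\,x^m_O\qquad\mbox{and}\qquad Y=\sum_{O'}\#O'\,f'(O')\,y^n_{O'}\]
lie in $\cK'\otimes\Q$, because the weights add up to zero. By Lemma \ref{formula2},
\[0=\phi_*[X,Y]=mn\sum_g s(g)\,|gx^mg^{-1}y^n|,\]
where
\[s(g)=\sum_\Pi f(g^{-1}\Pi)\,f'(\Pi)\,\epsilon_\Pi(gxg^{-1},y).\]
The representatives $g$ with $s(g)\neq0$ form a finite set that does not depend on $n$, and they satisfy $gx^mg^{-1}\notin\langle y\rangle$. Keep $m$ fixed and take $n$ large. If two of them, $g$ and $h$, give the same conjugacy class, then $gx^mg^{-1}$ and $hx^mh^{-1}$ are conjugate by a power of $y$, by Lemma \ref{powers}. So $g$ and $h$ lie in the same double coset, and $g=h$. Therefore no terms cancel, and $s(g)=0$ for all $g$. The statement is the case $g=1$.
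\end{proof}

\section{Signs and $I$-bundles}

\subsection{Adjacent sheets}

We say that two distinct sheets $\Pi,\Pi'$ are \emph{adjacent} if the group
\[K(\Pi,\Pi')=G_\Pi\cap G_{\Pi'}\]
is not cyclic. If $x\in K(\Pi,\Pi')$ is primitive, then $\{\Pi\}$ and $\{\Pi'\}$ are orbits in $\cP(x)$. So $x$ is multiple, and the difference of indicator functions $1_\Pi-1_{\Pi'}$ is a weight for $x$. The next lemma provides enough elements of this kind.

\begin{lemma}\label{approx}
Let $K\subset G$ be a non-cyclic subgroup and let $1\neq x\in K$. There are primitive elements $x_j\in K$ such that, in every sheet stabilized by $K$, the oriented axis of $x_j$ converges to that of $x$.
\end{lemma}

\begin{proof}
Choose $u\in K$ not commuting with $x$, and put $x_j=x^jux^j$. This is conjugate to $ux^{2j}$, which is primitive for large $j$ by Lemma \ref{powers} applied to the primitive root of $x$.

Let $x^+$ and $x^-$ be the attracting and repelling points of $x$ in a sheet stabilized by $K$. If $ux^+=x^-$, then $uxu^{-1}$ and $x$ would commute, by discreteness, against malnormality. So $ux^+\neq x^-$. It follows that $x_j$ converges to $x^+$ uniformly on compact subsets of the circle minus $x^-$. In the same way $x_j^{-1}$ converges to $x^-$ away from $x^+$. Hence the fixed points of $x_j$ converge to $x^\pm$.
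\end{proof}

\begin{lemma}\label{opposite}
Let $x,y$ be primitive and let $\Pi,\Pi'$ be distinct sheets in $\cP(x)\cap\cP(y)$. Then
\[\epsilon_{\Pi'}(x,y)=-\epsilon_\Pi(x,y).\]
\end{lemma}

\begin{proof}
We may assume that $x$ and $y$ do not commute. Then the group $K=K(\Pi,\Pi')$, which contains powers of both, is not cyclic. If $x,y\in K$, the claim is Proposition \ref{identity} with $f=f'=1_\Pi-1_{\Pi'}$.

In general, the two axes have four distinct endpoints in each of the two sheets. So both signs are unchanged when the axes are moved slightly. Applying Lemma \ref{approx} to positive powers of $x$ and $y$ that lie in $K$, we are reduced to the previous case.
\end{proof}

\begin{lemma}\label{crossing}
Let $x,y$ be multiple, with $\epsilon_\Pi(x,y)\neq0$. Then there is a sheet $\Pi'$ adjacent to $\Pi$ such that
\begin{enumerate}
\item $\cP(x)\cap\cP(y)=\{\Pi,\Pi'\}$, and
\item each of $\cP(x)$ and $\cP(y)$ consists of exactly two orbits, that of $\Pi$ and that of $\Pi'$.
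\end{enumerate}
\end{lemma}

\begin{proof}
Choose weights for $x$ and $y$ that do not vanish at $\Pi$. The term of $\Pi$ in Proposition \ref{identity} has to cancel, so $\cP(x)\cap\cP(y)$ contains a second sheet $\Pi'$. It is adjacent to $\Pi$, since $x$ and $y$ do not commute. By Lemma \ref{opposite} a third sheet would give three pairwise opposite non-zero signs. This proves (1).

By Lemma \ref{approx} there is a primitive $y_1\in K(\Pi,\Pi')$ with $\epsilon_\Pi(x,y_1)\neq0$. Apply Proposition \ref{identity} to $x$ and $y_1$, with $f'=1_\Pi-1_{\Pi'}$. In view of Lemma \ref{opposite} we get
\[f(\Pi)+f(\Pi')=0\]
for every weight $f$ for $x$. Some weight is non-zero at $\Pi$, so $\Pi$ and $\Pi'$ lie in different orbits. If there were a third orbit, a non-zero weight supported on it and on the orbit of $\Pi$ would violate the equation. This proves (2) for $x$, and the argument for $y$ is symmetric.
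\end{proof}

\subsection{The subsurface and its involution}\label{windows}

For adjacent sheets, let $U(\Pi,\Pi')\subset\Pi$ be the interior of the convex hull of the limit set $\Lambda$ of $K=K(\Pi,\Pi')$. The pairs of fixed points of elements of $K$ are dense in $\Lambda\times\Lambda$, as in every non-elementary Fuchsian group. By Lemma \ref{approx} this remains true if we use only primitive elements. A geodesic that meets $U(\Pi,\Pi')$ has points of $\Lambda$ strictly on both sides, so we have:

\begin{remark}\label{meets}
Every geodesic of $\Pi$ that meets $U(\Pi,\Pi')$ crosses the axis of a primitive element of $K(\Pi,\Pi')$.
\end{remark}

\begin{lemma}\label{disjoint}
The sets $U(\Pi,\Pi')$, for distinct ordered pairs of adjacent sheets, are disjoint.
\end{lemma}

\begin{proof}
Suppose that $U_1=U(\Pi,\Pi_1)$ meets $U_2=U(\Pi,\Pi_2)$. Let $K_1,K_2$ be the two groups and $\Lambda_1,\Lambda_2$ their limit sets. Some ideal triangle with vertices in $\Lambda_1$ meets $U_2$. It does not contain $U_2$, because $\Lambda_2$ is infinite, so one of its sides meets $U_2$. By density, the axis of a primitive element $x\in K_1$ meets $U_2$. By Remark \ref{meets} it crosses the axis of a primitive element $y\in K_2$.

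Now $\{\Pi\}$ and $\{\Pi_1\}$ are orbits in $\cP(x)$, so $\cP(x)=\{\Pi,\Pi_1\}$ by Lemma \ref{crossing}(2). In the same way $\cP(y)=\{\Pi,\Pi_2\}$. By Lemma \ref{crossing}(1) we conclude that $\Pi_1=\Pi_2$.
\end{proof}

The group $G$ permutes these sets. By Lemma \ref{disjoint}, an element that does not move $U=U(\Pi,\Pi')$ off itself fixes both sheets, so it lies in $K=K(\Pi,\Pi')$. Hence $U/K$ embeds in $S'$, and different $G$-orbits of ordered pairs give disjoint images. In particular the convex core
\[C(\Pi,\Pi')=\overline U/K\]
has finite area. Therefore $K$ is finitely generated \cite[\S10.1]{Bea}. As $K$ has no parabolic elements, $C(\Pi,\Pi')$ is a compact hyperbolic surface with geodesic boundary, possibly empty. Its area is at least $2\pi$, so there are only finitely many orbits of pairs.

We take one core for each orbit and remove a thin collar of its boundary. This gives a compact subsurface $W\subset S'$, whose components are $\pi_1$-injective and have negative Euler characteristic.

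\begin{lemma}\label{involution}
There is an orientation reversing involution $\tau$ of $W$, without fixed points, such that $\tau(x_\Pi)=x_{\Pi'}$ whenever $\Pi,\Pi'$ are adjacent and $1\neq x\in K(\Pi,\Pi')$. Here $x_\Pi$ is viewed as a loop in the component of $W$ given by $(\Pi,\Pi')$.
\end{lemma}

\begin{proof}
The surfaces $C=C(\Pi,\Pi')$ and $C'=C(\Pi',\Pi)$ both have fundamental group $K=K(\Pi,\Pi')$. A non-trivial element of $K$ is peripheral in $C$ exactly when its axis in $\Pi$ crosses no axis of $K$, and similarly for $C'$. By Lemma \ref{opposite} the two surfaces have the same peripheral elements. By the Dehn--Nielsen theorem \cite[\S\S5.6--5.7]{ZVC}, the identity of $K$ is induced by a homeomorphism $C\to C'$. Some axes of $K$ cross, and the signs of the crossings are opposite in the two sheets. So this homeomorphism reverses orientation.

If $(\Pi,\Pi')$ and $(\Pi',\Pi)$ lie in different $G$-orbits, they give two components of $W$. We let $\tau$ exchange them, by this homeomorphism and its inverse.

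Otherwise some $g\in G$ exchanges the two sheets. Then $g$ normalizes $K$, we have $g^2\in K$, and $g$ identifies $C'$ with $C$ preserving orientation. We obtain an orientation reversing mapping class of $C$ of order two, which induces on $K$ the outer class of conjugation by $g$. By Nielsen realization \cite{Ker} it is represented by an involution $\tau$. The lifts of $\tau$ and of the identity to the universal cover of $C$ form a group isomorphic to the image of $\langle K,g\rangle$ in $\mathrm{Aut}(K)$. This image is isomorphic to $\langle K,g\rangle$, since $K$ has trivial centralizer in $G$. So it is torsion-free. A fixed point of $\tau$ would give a lift of order two, hence there is none.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Suppose first that $\cK_\phi$ is a Lie subalgebra. Condition (L) holds by Lemma \ref{reduction}. Take $W$ and $\tau$ from \S\ref{windows}. Condition (A1) holds because $x_\Pi$ and $x_{\Pi'}$ both map to $|x|$.

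Consider all the axes of multiple elements, in all sheets, and keep those that cross no other such axis. They form a $G$-invariant family of pairwise disjoint lines. So they project to a finite collection $B$ of disjoint simple closed geodesics. By Remark \ref{meets} these geodesics miss $W$.

To check (A2), take two elements of $H$ that are conjugate in $G$ but not in $H$. They are non-trivial, and by Lemma \ref{reduction} they are represented by loops in $S'$. We can write these loops as $x^m_O$ and $x^m_{O'}$, where $x$ is primitive and $O\neq O'$ are orbits in $\cP(x)$. In particular $x$ is multiple. If both underlying geodesics belong to $B$ we are done. Otherwise we may assume that the axis of $x$ in a sheet $\Pi\in O$ crosses the axis of a multiple element. By Lemma \ref{crossing}, the orbit $O'$ contains a sheet $\Pi'$ adjacent to $\Pi$. Then $x^m\in K(\Pi,\Pi')$, and by Lemma \ref{involution} the two loops are of the form $\alpha,\tau\alpha$. Thus $\phi$ is of boundary type.

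Conversely, suppose that $\phi$ is of boundary type. By (A2), $\cK_\phi$ is spanned by elements of three kinds:
\begin{itemize}
\item[(a)] $|nx|-|x|$, with $n\in N$ and $x\in\pi$;
\item[(b)] $\alpha-\tau\alpha$, with $\alpha$ a loop in $W$;
\item[(c)] certain differences of powers of curves of $B$.
\end{itemize}
In (b) and (c) the loops are pushed off the capping disks, so that they lie in $S-\mu$. We must show that $\phi_*$ kills the bracket of any two of these elements.

Represent $n\in N$ by a product of conjugates of curves of $\mu$ and their inverses. As a $1$-chain, $\hat n$ is then a combination of lifts of these curves. So $D_n$ vanishes on every loop in $S-\mu$, by \eqref{D}. It also vanishes on the elements (a), by \eqref{DD}, because the intersection form of $\hat S$ is zero. By Lemma \ref{formula1} this settles all the brackets in which one entry is of kind (a).

By Remark \ref{same}, the other brackets can be computed in $S'$. There the powers of curves of $B$ commute with each other and with the loops in $W$. Finally, since $\tau$ reverses orientation, $\tau[\alpha,\beta]=-[\tau\alpha,\tau\beta]$ for loops $\alpha,\beta$ in $W$. Hence
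\[[\alpha-\tau\alpha,\ \beta-\tau\beta]=Z-\tau Z,\qquad\mbox{where } Z=[\alpha,\beta]-[\alpha,\tau\beta],\]
and $\phi_*(Z-\tau Z)=0$ by (A1). So $\cK_\phi$ is a Lie subalgebra. \qed

\begin{thebibliography}{APPR22}

\bibitem[Ago13]{Ago} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[APPR22]{APPR} J. Alonso, M. Paternain, J. Peraza and M. Reisenberger, \emph{Lie algebras of curves and loop-bundles on surfaces}, arXiv preprint, 2022.

\bibitem[Bau62]{Bau} G. Baumslag, \emph{On generalised free products}, Math. Z. \textbf{78} (1962), 423--438.

\bibitem[Bea83]{Bea} A. F. Beardon, \emph{The geometry of discrete groups}, Springer, 1983.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Cha04]{Cha04} M. Chas, \emph{Combinatorial Lie bialgebras of curves on surfaces}, Topology \textbf{43} (2004), 543--568.

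\bibitem[Cha10]{Cha10} M. Chas, \emph{Minimal intersection of curves on surfaces}, Geom. Dedicata \textbf{144} (2010), 25--60.

\bibitem[CG16]{CG} M. Chas and S. Gadgil, \emph{The extended Goldman bracket determines intersection numbers for surfaces and orbifolds}, Algebr. Geom. Topol. \textbf{16} (2016), 2813--2838.

\bibitem[CKa26]{CKa} M. Chas and A. Kabiraj, \emph{Turaev cobracket, synthetic geometry and applications}, arXiv:2610.17235.

\bibitem[CKr10]{CK} M. Chas and F. Krongold, \emph{An algebraic characterization of simple closed curves on surfaces with boundary}, J. Topol. Anal. \textbf{2} (2010), 395--417.

\bibitem[CS99]{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem[Gad11]{Gad} S. Gadgil, \emph{The Goldman bracket characterizes homeomorphisms}, arXiv:1109.1395.

\bibitem[Gol86]{Gol} W. M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

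\bibitem[Jac69]{Jac} W. Jaco, \emph{Heegaard splittings and splitting homomorphisms}, Trans. Amer. Math. Soc. \textbf{144} (1969), 365--379.

\bibitem[JS79]{JS} W. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no. 220.

\bibitem[Joh79]{Joh} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[Ker83]{Ker} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem[Mas65]{Mas} B. Maskit, \emph{A theorem on planar covering surfaces with applications to 3-manifolds}, Ann. of Math. \textbf{81} (1965), 341--355.

\bibitem[MZ16]{MZ} A. Minasyan and P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. \textbf{91} (2016), 609--627.

\bibitem[Neu54]{Neu} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

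\bibitem[Pap75]{Pap} C. D. Papakyriakopoulos, \emph{Planar regular coverings of orientable closed surfaces}, in Knots, groups, and 3-manifolds, Ann. of Math. Studies 84, Princeton, 1975, 261--292.

\bibitem[SS07]{SS} P. Scott and G. A. Swarup, \emph{Annulus-torus decompositions for Poincar\'e duality pairs}, arXiv preprint, 2007.

\bibitem[Sta66]{Sta} J. Stallings, \emph{How not to prove the Poincar\'e conjecture}, in Topology Seminar, Wisconsin, 1965, Ann. of Math. Studies 60, Princeton, 1966, 83--88.

\bibitem[Tho84]{Tho} C. B. Thomas, \emph{Splitting theorems for certain $PD^3$-groups}, Math. Z. \textbf{186} (1984), 201--209.

\bibitem[Tur78]{Tur78} V. G. Turaev, \emph{Intersections of loops in two-dimensional manifolds}, Mat. Sb. \textbf{106(148)} (1978), 566--588.

\bibitem[Tur91]{Tur91} V. G. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991), 635--704.

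\bibitem[ZVC80]{ZVC} H. Zieschang, E. Vogt and H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. 835, Springer, 1980.

\end{thebibliography}

\end{document}
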